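\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\title{Stability of second-order sliding motions\\ and their bifurcation under relay hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Filippov systems in $\R^n$ whose two vector fields have the same normal component on the switching surface, as happens for relays of relative degree two. The invisible fold-fold singularities of such a system form a surface of codimension two, which carries a flow called second-order sliding. The stability of equilibria of this flow is understood, and Simpson has posed the problem of characterising the stability of its other invariant sets. We give a criterion for an arbitrary compact invariant set $K$, with no hyperbolicity assumption. It uses one number $\sigma(K)$, the largest mean of an explicit function over the invariant measures on $K$. If $\sigma(K)<0$, then $K$ is asymptotically stable exactly when it is so for the sliding flow. If $\sigma(K)>0$, then $K$ is unstable. For a sliding attractor, hysteresis of width $2\eps$ causes chattering of amplitude $O(\eps^{1/3})$ if and only if $\sigma(K)<0$, and we compute the limiting profile of this amplitude. The results come from reading the map $y\mapsto y+c_1y^2+c_2\eps/y$ as one time step of a linear differential equation for $y^3$.
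\end{abstract}

\noindent{\bf Key words.} Switched system, refracting system, fold-fold singularity, second-order sliding, hysteresis, stability, invariant measure, invariant torus

\smallskip
\noindent{\bf AMS subject classifications.} 34A36, 34C55, 37C75, 93C30

\section{Introduction}
Our subject is the long-time behaviour of the switched system
\begin{align}
&\dot u=f^i(u),\qquad u\in\R^n,\label{sys}\\
&i:=R\ \text{ if }H(u)=\eps,\qquad i:=L\ \text{ if }H(u)=-\eps.\label{rule}
\end{align}
Here $f^L,f^R$ are $C^3$ vector fields, $H$ is a $C^4$ function with $\nabla H\ne0$ on $\Sigma=\{H=0\}$, and $\eps>0$ is small. An initial state consists of a point and a letter, with $H>-\eps$ for the letter $R$ and $H<\eps$ for the letter $L$. For $\eps=0$ we read (\ref{sys})--(\ref{rule}) as the system
\begin{equation}\label{fil}
\dot u=f^L(u)\ \text{ if }H(u)<0,\qquad \dot u=f^R(u)\ \text{ if }H(u)>0,
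\end{equation}
with solutions in the sense of Filippov \cite{Fil}.

Let $\Lie_i$ be the derivative along $f^i$. We assume that the system is \emph{refracting}, that is,
\[
\Lie_LH=\Lie_RH\quad\text{on }\Sigma .
\]
This holds when a relay acts on the second derivative of $H$ but not on the first, for example when a force is switched according to a position. Put
\[
V=\Lie_LH,\qquad a^L=\Lie_L^2H,\qquad a^R=-\Lie_R^2H,\qquad b^i=\Lie_i^3H .
\]
The invisible fold-fold singularities form the surface
\[
M=\{H=V=0,\ a^L>0,\ a^R>0\}.
\]
Solutions of (\ref{fil}) near $M$ spiral around it. Solutions on $M$ follow the flow $\phi^t$ of the \emph{second-order sliding} vector field
\[
f^T=\frac{a^Rf^L+a^Lf^R}{a^L+a^R}.
\]

The stability of equilibria in relay systems of relative degree two goes back to Anosov \cite{Ano}. Johansson, Barabanov and \AA str\"om \cite{JBA} analysed the spiralling for linear plants, together with limit cycles that contain a spiralling segment. Fridman \cite{Fri} used averaging for relays with fast actuators. A general theory of refracting systems was recently developed by Simpson \cite{Sim}. He showed that one turn brings a solution closer to $M$ or further from it according to the sign of
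\begin{equation}\label{Lam}
\Lambda=\frac{b^L}{(a^L)^2}-\frac{b^R}{(a^R)^2}.
\end{equation}
He also proved that spiralling solutions follow $\phi^t$ on bounded time intervals, and determined the stability of equilibria of $f^T$. The concluding section of \cite{Sim} leaves open the stability of all other invariant sets of $f^T$. On such a set $\Lambda$ may change sign, and the sliding motion may be chaotic.

For smooth flows, stability transverse to an invariant manifold is decided by normal Lyapunov exponents, see Ashwin, Buescu and Stewart \cite{ABS}. Their theory is the model for our criterion, but it does not apply to (\ref{fil}). The flow is not smooth near $M$, the return map is the identity on $M$, and the return time tends to zero there.

Hysteresis at a fold-fold singularity was studied in the plane by Makarenkov \cite{Mak}, and we take our main tool from his paper. He split the passage from one switching line to the other into a turn around the fold and a crossing of the hysteresis band. In the cusp $\eps\le my^3$, where $y$ is the coordinate along the switching line, this gives a Poincar\'e map of the form
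\begin{equation}\label{mak}
y\mapsto y+c_1y^2+c_2\,\frac{\eps}{y}+\dots
\end{equation}
and a limit cycle of size $\eps^{1/3}$. Simpson \cite{Com} wrote this map in terms of $y^2$, and Novaes, Santana and Simpson \cite{NSS} treated more degenerate planar singularities. For ordinary sliding, Bonet, Seara, Fossas and Jeffrey \cite{BSFJ} proved that hysteresis causes an error $O(\eps)$ on bounded time intervals. We know of no result for hysteresis along a general second-order sliding motion.

We let the coefficients of (\ref{mak}) travel with the sliding flow. A turn lasts a time proportional to $y$, so both terms of (\ref{mak}) become linear in the variable $\cJ=y^3$:
\begin{equation}\label{lin}
\dot\cJ=\lambda(\phi^tp)\,\cJ+\eps\,\kappa(\phi^tp),\qquad
\lambda=\frac{a^La^R}{a^L+a^R}\,\Lambda,\qquad \kappa=3a^La^R .
\end{equation}
For a compact invariant set $K\subset M$, the deciding quantity is
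\begin{equation}\label{sigma}
\sigma(K)=\max\Big\{\int\lambda\,d\mu:\ \mu\text{ is a $\phi^t$-invariant probability measure on }K\Big\}.
\end{equation}
Theorem \ref{main} shows that $\sigma(K)<0$ reduces the stability of $K$ to a question about the smooth flow $\phi^t$, that $\sigma(K)>0$ implies instability, and that the $\eps^{1/3}$ law holds near a sliding attractor precisely when $\sigma(K)<0$. The instability is the delicate part. The orbits that carry the maximising measure may be exceptional, and a spiralling solution will in general be pushed off them long before its amplitude has grown.

Section \ref{s21} expands the point transformation between the two switching surfaces, and section \ref{s22} derives (\ref{lin}) from the resulting Poincar\'e map. Section \ref{s23} treats unbounded time intervals. The conclusions are collected in section \ref{s24}, where we also show that hysteresis turns a stable sliding cycle into an attracting torus. Section \ref{appl} contains two applications. The facts needed from ergodic theory are in the appendix.

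\section{The main result}
We measure the distance to $M$ by the \emph{amplitude}
\[
A=\big(V^2+2a^R\max\{H,0\}+2a^L\max\{-H,0\}\big)^{1/2},\qquad\text{and put}\quad J=A^3 .
\]
On $\Sigma$ the amplitude is the speed $|V|$ of crossing. We also write $\beta=2/a^L+2/a^R$, so that
\begin{equation}\label{bl}
\beta\lambda=2\Lambda,\qquad\beta\kappa=6(a^L+a^R).
\end{equation}

Fix a compact set $M_0\subset M$ and a small compact neighbourhood $\cN$ of $M_0$ in $\R^n$ on which $a^L,a^R\ge a_*>0$. All local estimates also hold on a slightly larger neighbourhood, so short arcs that start in $\cN$ need not stay in it. The constants $C,c>0$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $M_0$ but not on $\eps$ or on the initial state.

The differentials $dH$ and $dV$ are independent on $M$, because $dH\neq0$ and $dH(f^L)=0\ne dV(f^L)$ there. Hence $M$ is a $C^3$ submanifold. Let $\pi(u)$ be the point of $M$ nearest to $u$. The function $\Lie_RH-V$ vanishes on $\Sigma$, and $f^R$ is tangent to $\Sigma$ at points of $M$. Therefore on $\cN$
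\begin{equation}\label{basic}
\Lie_RH=V+O(|H|),\qquad \Lie_RV=-a^R+O(A),\qquad |u-\pi(u)|=O(A).
\end{equation}
In particular, the $C^2$ field $f^T$ is tangent to $M$.

\subsection{The point transformation near the fold-fold surface}\label{s21}
We call the part of a solution between two switchings a \emph{leg}. The next lemma describes an $R$-leg. It holds for $L$-legs with $H,V,a^R,b^R$ replaced by $-H,-V,a^L,-b^L$. The decomposition into a turn and a crossing is that of \cite{Mak}, but the estimates are not restricted to the cusp.

\begin{lemma}\label{leg}
Let $\eps\ge0$ and $u_0\in\cN$. Assume that $H(u_0)>-\eps$, or that $\eps=H(u_0)=0<V(u_0)$. Let $w=(A(u_0)^2+\eps)^{1/2}$ be sufficiently small, let $u(t)$ be the trajectory of $f^R$ from $u_0$, and put $a=a^R(u_0)$, $b=b^R(u_0)$.
\begin{enumerate}
\item[(a)] The trajectory first reaches $\{H=-\eps\}$ at a positive time $T=O(w)$, and does so transversally. On $[0,T]$,
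\[
A(u(t))^2=A(u_0)^2+O(\eps+w^3).
\]
\item[(b)] If $H(u_0)=\eps$, then $y_1=-V(u(T))$ is positive, $y_1\asymp w$ and $y_1^2\ge a_*\eps$.
\item[(c)] If $H(u_0)=\eps$ and $y=V(u_0)\ge0$, then $T\asymp w$ and
\begin{align}
y_1^2&=y^2+4a\eps-\frac{4b}{3a^2}\,y^3+O(\eps w+w^4),\label{y1}\\
T&=\frac{2y}{a}+O\Big(w^2+\frac\eps w\Big),\qquad y_1=y+O\Big(w^2+\frac\eps w\Big).\label{T}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: An energy identity.} Put $X(t)=H(u(t))$. Then $X(0)=O(w^2)$ and $\dot X(0)=O(w)$. For $t=O(w)$ we have $\ddot X=-a^R(u(t))=-a+O(w)$ and $\dddot X=b+O(w)$. So $X$ is strictly concave and reaches $-\eps$ at a unique positive time $T=O(w)$, with $\dot X(T)<0$. For $t=O(w)$ we also have $X=O(w^2)$, $\dot X=O(w)$, and $\dot X=V+O(|X|)$ by (\ref{basic}). Differentiation gives
\begin{equation}\label{id}
\frac{d}{dt}\big(\dot X^2+2a^R(u(t))X\big)=-2X\dddot X .
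\end{equation}
The right-hand side is $O(w^2)$. Since $X\ge-\eps$ on $[0,T]$, the expression in parentheses equals $A^2+O(\eps+w^3)$. This proves (a).

\emph{Step 2: The exit speed.} Let $X(0)=\eps$ and $y=V(u_0)$, of either sign. Then $\dot X=V+O(\eps)$ at both ends of the leg, and integration of (\ref{id}) yields
\begin{equation}\label{exit}
y_1^2=y^2+4a\eps-2b\int_0^TX\,dt+O(\eps w+w^4).
\end{equation}
Here $y^2+4a\eps\asymp w^2$, and the other terms on the right are $O(w^3)$. Since $\dot X(T)=-y_1+O(\eps)$ is negative, (b) follows.

\emph{Step 3: The turn and the crossing.} Let $y\ge0$. Integration of $\ddot X=-a+O(w)$ gives $T=(y+y_1)/a+O(w^2)\asymp w$. Moreover,
\[
y_1-y=\frac{y_1^2-y^2}{y_1+y}=O\Big(w^2+\frac\eps w\Big),
\]
and (\ref{T}) follows. We split the integral in (\ref{exit}) at $2y/a$. On the turn $X=\eps+yt-at^2/2+O(w^3)$, so
\[
\int_0^{2y/a}X\,dt=\frac{2y^3}{3a^2}+O(\eps w+w^4).
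\]
The remaining interval, which corresponds to the crossing, has length $O(w^2+\eps/w)$, and $X=O(w^2)$ on it. It contributes $O(\eps w+w^4)$. This proves (\ref{y1}).
\end{proof}

\subsection{The Poincar\'e map and the equation for the amplitude}\label{s22}
We now compose an $R$-leg with an $L$-leg. For $\eps=0$, formulas (\ref{P2}) and (\ref{tau}) below are those of Simpson \cite{Sim}.

\begin{corollary}\label{poin}
Let $u\in\cN$ and $H(u)=\eps\ge0$. Let $y=V(u)>0$ be small, with $y^2\ge a_*\eps$. The solution that starts at $u$ with the letter $R$ next switches to $R$ after a time $\tau\asymp y$, at a point where $V=y'\asymp y$ and $y'^2\ge a_*\eps$. With coefficients evaluated at $u$,
\begin{align}
y'^2&=y^2+4(a^L+a^R)\eps+\tfrac43\Lambda y^3+O(\eps y+y^4),\label{P2}\\
\tau&=\beta y+O(y^2+\eps/y),\label{tau}\\
y'^3&=y^3+\tau\,(\lambda y^3+\kappa\eps)+O\big((y^2+\eps/y)(y^3+\eps)\big),\label{P3}\\
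\eps/y&\le C(y'-y)+Cy^2.\label{tele}
\end{align}
\end{corollary}

\begin{proof}
Both legs have $w\asymp y$. The coefficients change by $O(y)$ during the first leg, and $y_1^3=y^3+O(\eps y+y^4)$ by (\ref{T}). So Lemma \ref{leg} gives (\ref{P2}) and (\ref{tau}). Since $y'\asymp y$,
\[
y'^3-y^3=\tfrac32y\,(y'^2-y^2)+O\big((y'^2-y^2)^2/y\big)
=6(a^L+a^R)\eps y+2\Lambda y^4+O(y^5+\eps y^2+\eps^2/y).
\]
By (\ref{bl}) and (\ref{tau}) this is (\ref{P3}). Finally, (\ref{P2}) gives $y'^2-y^2\ge c\eps-Cy^3$. Division by $y'+y$ yields (\ref{tele}).
\end{proof}

In the cusp $\eps\le my^3$, formula (\ref{P2}) takes the form (\ref{mak}):
\begin{equation}\label{cusp}
y'=y+\tfrac23\Lambda y^2+2(a^L+a^R)\frac{\eps}{y}+O(y^3).
\end{equation}
There the remainder in (\ref{P3}) is smaller than $\tau(y^3+\eps)$ by a factor $O(y)$. This fails outside the cusp, but (\ref{tele}) shows that the excess telescopes. We obtain an estimate that holds for every initial state near $M$.

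\begin{proposition}\label{finite}
For every $T>0$ there are $\delta_T,C_T>0$ with the following property. Let $\phi^tp\in M_0$ for $0\le t\le T$. Let $\eps\ge0$, and consider any initial state for which
\[
\rho=\big(J(u(0))+\eps\big)^{1/3}\qquad\text{and}\qquad d=|u(0)-p|+\rho
\]
satisfy $d\le\delta_T$. Then the solution of (\ref{sys})--(\ref{rule}) exists on $[0,T]$, is unique, and satisfies
\begin{equation}\label{fin}
|u(t)-\phi^tp|\le C_Td,\qquad |J(u(t))-\cJ(t)|\le C_T\,d\,\rho^3,
\end{equation}
where $\cJ$ solves (\ref{lin}) with $\cJ(0)=J(u(0))$. If $\rho>0$, the switchings are finitely many and transversal.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $T$. Assume first that $\rho>0$. For $\eps=0$, the points of $\Sigma\setminus M$ near $M_0$ are crossing points, so a Filippov solution off $M$ is a concatenation of legs. Let $T'\le T$ be the supremum of the times up to which the solution exists and stays in $\cN$.

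\emph{Step 1: A bound for the amplitude.} By Lemma \ref{leg}(a),(b), after at most three legs the solution switches to $R$ at a point to which Corollary \ref{poin} applies. Call this moment $t_0$ and the later switchings to $R$ $t_1,t_2,\dots$. Put $y_k=V(u(t_k))$ and $\tau_k=t_{k+1}-t_k$. Since $A(u(0))^2+\eps=O(\rho^2)$, Lemma \ref{leg}(a) gives
\[
t_0=O(\rho),\qquad J(u(t))=J(u(0))+O(\rho^4)\ \text{ on }[0,t_0],\qquad y_0^3=J(u(0))+O(\rho^4).
\]
Because $y_k^2+\eps/y_k=O(\tau_k)$, formula (\ref{P3}) implies
\[
|y_{k+1}^3-y_k^3|\le C\tau_k(y_k^3+\eps).
\]
By induction, $y_k=O(\rho)$ as long as $t_k\le T'$. The switchings do not accumulate. Indeed, $\tau_k\ge c\sqrt\eps$ if $\eps>0$, while for $\eps=0$ the last display gives $y_k\ge cy_0$ and hence $\tau_k\ge cy_0$. Using Lemma \ref{leg}(a) again, we find
\begin{equation}\label{Jk}
J(u(t))=y_k^3+O(\rho^4)\quad\text{on }[t_k,t_{k+1}].
\end{equation}
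In particular, $A=O(\rho)$ on $[0,T']$.

\emph{Step 2: The position.} Let $g=(f^L-f^R)/(a^L+a^R)$, so that $f^L=f^T+a^Lg$ and $f^R=f^T-a^Rg$. By (\ref{basic}), $f^i=f^T+(\Lie_iV)g+O(A)$ for both letters. Hence the continuous function $v=u-V(u)g(u)$ satisfies
\begin{equation}\label{v}
\dot v=f^T(u)+O(A)=f^T(v)+O(\rho).
\end{equation}
Gronwall's inequality gives the first estimate in (\ref{fin}) on $[0,T']$. If $\delta_T$ is small, the solution stays away from the boundary of $\cN$, so $T'=T$.

\emph{Step 3: The amplitude.} By (\ref{tele}) and $y_j\asymp\tau_j$,
\[
\sum_{j<k}\Big(y_j^2+\frac{\eps}{y_j}\Big)\le Cy_k+C\sum_{j<k}\tau_jy_j=O(\rho).
\]
So the remainders in (\ref{P3}) add up to $O(\rho^4)$. For $s\in[t_j,t_{j+1}]$, the values of $\lambda$ and $\kappa$ at $u(t_j)$ differ by $O(d)$ from their values at $\phi^sp$. We sum (\ref{P3}) and use (\ref{Jk}). The incomplete intervals at the two ends have length $O(\rho)$, so
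\[
J(u(t))=J(u(0))+\int_0^t\big[\lambda(\phi^sp)J(u(s))+\eps\kappa(\phi^sp)\big]\,ds+O(d\rho^3).
\]
Gronwall's inequality gives the second estimate in (\ref{fin}).

\emph{Step 4: The case $\rho=0$.} Now $\eps=0$ and $u(0)\in M$. Suppose that a Filippov solution lies on $M$ at a time $s$ and off $M$ on an interval $(s,s'']$. Step 1, started at $s'\in(s,s'')$, gives $J(u(s''))\le CJ(u(s'))$ when $s''-s$ is small. Letting $s'\to s$ yields a contradiction. So the solution stays on $M$. Its velocity is then almost everywhere the convex combination of $f^L$ and $f^R$ that annihilates $V$, which is $f^T$.
\end{proof}

\subsection{The dynamics on unbounded time intervals}\label{s23}
From now on $K\subset M$ is a nonempty compact set with $\phi^tK=K$ for all $t\in\R$, and $\sigma=\sigma(K)$. If $\sigma<0$, Lemma \ref{avg} shows that the integral
\begin{equation}\label{rho}
\varrho(q)=\int_{-\infty}^0\kappa(\phi^sq)\exp\Big(\int_s^0\lambda(\phi^tq)\,dt\Big)ds
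\end{equation}
converges uniformly on $K$. Thus $\varrho$ is continuous and positive, and $\eps\varrho(\phi^tp)$ solves (\ref{lin}) for each $p\in K$. Invariant graphs of this kind are familiar from forced contractions, see Stark \cite{Sta}.

\begin{proposition}\label{stable}
Let $K$ be asymptotically stable for $\phi^t$ on $M$, and let $0<\gamma<-\sigma$. For every neighbourhood $W$ of $K$ in $\R^n$ there are a neighbourhood $U$ of $K$ and $\eps_0,C>0$ such that, for $0\le\eps\le\eps_0$, every solution that starts in $U$ stays in $W$ and satisfies
\begin{equation}\label{decay}
J(u(t))\le C\big(e^{-\gamma t}J(u(0))+\eps\big),\qquad t\ge0 .
\end{equation}
If $\eps=0$, then $\dist(u(t),K)\to0$ as $t\to\infty$. Moreover, uniformly in the initial state in $U$,
\begin{equation}\label{law}
\sup_{t\ge3\gamma^{-1}\log(1/\eps)}\ \min_{q\in K}\Big(|u(t)-q|+\Big|\frac{J(u(t))}{\eps}-\varrho(q)\Big|\Big)\to0\quad\text{as }\eps\to0^+ .
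\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: A trapping region.} Choose as $M_0$ a compact, positively invariant neighbourhood of $K$ in $M$ that lies in the interior of $W$ and satisfies
\[
\omega(t):=\max_{p\in M_0}\dist(\phi^tp,K)\to0\quad\text{as }t\to\infty.
\]
Choose $\eta>0$ so that $\dist(u,K)\le\eta$ implies $\pi(u)\in M_0$. All invariant measures on $M_0$ are carried by $K$. By Lemma \ref{avg} there is $T$ such that $\omega(t)\le\eta/2$ for $t\ge T$ and
\[
\exp\int_0^T\lambda(\phi^tp)\,dt\le\tfrac12e^{-\gamma T}\qquad\text{for all }p\in M_0 .
\]
Let $U=\{\dist(u,K)\le\eta,\ J(u)\le\delta\}$, let $u(0)\in U$ and $\eps\le\delta$. We apply Proposition \ref{finite} on $[0,2T]$ with $p=\pi(u(0))$, for which $d=O(\rho)$. If $\delta$ is small, then $u(t)\in W$ on $[0,2T]$, $\dist(u(t),K)\le\eta$ on $[T,2T]$, and
\[
J(u(T))\le e^{-\gamma T}J(u(0))+C_1\eps .
\]
If also $C_1\eps_0\le(1-e^{-\gamma T})\delta$, then $u(T)\in U$. Iteration gives (\ref{decay}), with (\ref{fin}) covering the intermediate times. It also gives $u(t)\in W$ for all $t\geq0$ and $\pi(u(t))\in M_0$ for $t\ge T$.

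\emph{Step 2: Approach to $K$.} Fix $T_1>0$ and apply Proposition \ref{finite} on $[t-T_1,t]$ with $p=\pi(u(t-T_1))$. Provided that $t\geq T+T_1$ and $J(u(t-T_1))+\eps$ is small, we get
\[
\dist(u(t),K)\le\omega(T_1)+C_{T_1}\big(J(u(t-T_1))+\eps\big)^{1/3}.
\]
Since $T_1$ is arbitrary, (\ref{decay}) gives $\dist(u(t),K)\to0$ when $\eps=0$. For $\eps>0$ put $t_\eps=\gamma^{-1}\log(1/\eps)$. Then $J(u(t))\le C\eps$ for $t\ge t_\eps$, and the same estimate shows that $\sup_{t\ge2t_\eps}\dist(u(t),K)\to0$ as $\eps\to0$, uniformly in the initial state.

\emph{Step 3: The profile.} Let $t\ge3t_\eps$ and again fix $T_1$. This time take as $p$ a point of $K$ nearest to $u(t-T_1)$, and put $q=\phi^{T_1}p$. By Step 2, $d=o(1)$ and $\rho^3=O(\eps)$ as $\eps\to0$. The solution $\cJ$ in (\ref{fin}) and the solution $\eps\varrho(\phi^sp)$ of (\ref{lin}) differ by $O(\eps)$ initially, and hence by $O(\eps e^{-\gamma T_1})$ after time $T_1$. Therefore
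\[
|u(t)-q|+|J(u(t))/\eps-\varrho(q)|\le Ce^{-\gamma T_1}+C_{T_1}\,o(1),
\]
with $C$ independent of $T_1$. This proves (\ref{law}).
\end{proof}

For instability we need a solution that follows one prescribed sliding orbit for an arbitrarily long time. Two facts make this possible. Counted backwards from the moment of escape, the amplitude decays exponentially, and so does its effect on the sliding motion. Also, this effect only has to depend continuously on the initial point. The argument combines the Lyapunov--Perron method with a topological fixed point theorem, in the spirit of the covering relations of \cite{ZG}.

\begin{proposition}\label{shadow}
Let $\mu$ be an ergodic invariant probability measure on $K$ with $s=\int\lambda\,d\mu>0$, and put $\gamma=s/12$. For $\mu$-almost every $p$ there is $r>0$ with the following property. Write $p_t=\phi^tp$. Let $N\ge1$ be an integer, let $\eps\ge0$, and let $\cJ\ge0$ solve (\ref{lin}) on $[-N,0]$ with $0<\cJ(0)\le r$. Then (\ref{sys})--(\ref{rule}) has a solution on $[-N,0]$ with $H(u(-N))=0$, $V(u(-N))=\cJ(-N)^{1/3}$ and
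\begin{equation}\label{sh}
|u(k)-p_k|\le r^{1/4}e^{\gamma k},\qquad \tfrac12\cJ(k)\le J(u(k))\le2\cJ(k),\qquad k=-N,\dots,0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $M_0$ be a compact neighbourhood of $K$ in $M$. Put $S(t)=\int_t^0\lambda(p_{t'})\,dt'$. By Birkhoff's theorem, for almost every $p$ we have $S(t)/|t|\to s$ as $t\to-\infty$. Fix such a $p$ for which Lemma \ref{green} also holds. Constants may now depend on $p$, but not on $r$, $N$, $\eps$ or $\cJ$. We shall take $r$ small.

\emph{Step 1: The size of $\cJ$.} The function $\cJ(t)e^{S(t)}$ is nondecreasing, so $\cJ(t)\le re^{-S(t)}\le Cre^{6\gamma t}$. Integrating (\ref{lin}) over one unit of time gives
\[
\cJ(k+1)=m_k\cJ(k)+\eps n_k,\qquad m_k\asymp1,\quad n_k\asymp1 .
\]
Consequently,
\begin{equation}\label{small}
\cJ(k)+\eps\le Cre^{6\gamma k},\qquad -N\le k\le-1 .
\end{equation}

\emph{Step 2: A disc of initial states.} Let $E_k$ be the tangent space to $M$ at $p_k$, and let $\Pi_k$ be the orthogonal projection onto $E_k$. Let $B_k:E_k\to E_{k+1}$ be the derivative of $\phi^1$. Put
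\[
D=\{\xi\in E_{-N}:\ |\xi|\le\tfrac12r^{1/4}e^{-\gamma N}\}.
\]
The map $u\mapsto(H(u),V(u),\Pi_k(u-p_k))$ is a local diffeomorphism at $p_k$, with bounds independent of $k$. So each $\xi\in D$ determines a point $u(-N)$ at which this map, for $k=-N$, takes the value $(0,\cJ(-N)^{1/3},\xi)$. This point depends continuously on $\xi$, and
\[
u(-N)=p_{-N}+\xi+O\big(|\xi|^2+\cJ(-N)^{1/3}\big).
\]
We start the solution there with the letter $R$. This is allowed also for $\eps=0$, because then $\cJ(-N)>0$. Write
\[
\zeta_k=u(k)-p_k,\qquad \xi_k=\Pi_k\zeta_k,\qquad \rho_k=(J(u(k))+\eps)^{1/3}.
\]
Let $D_k$ be the set of $\xi\in D$ for which the solution exists on $[-N,k]$ and $|\zeta_j|\le r^{1/4}e^{\gamma j}$ for $-N\le j\le k$. By (\ref{small}), $D_{-N}=D$ when $r$ is small.

\emph{Step 3: The amplitude on $D_k$.} Let $\xi\in D_k$ with $k\le-1$. We claim that the solution exists up to time $k+1$, and that
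\begin{equation}\label{ratio}
e^{-\theta_j}\cJ(j)\le J(u(j))\le e^{\theta_j}\cJ(j),\qquad \theta_j=C_2r^{1/4}\sum_{l=-N}^{j-1}e^{\gamma l},
\end{equation}
for $-N\le j\le k+1$ and a suitable $C_2$. For small $r$ we have $\theta_j\le\log2$. The claim is true for $j=-N$. If it holds for some $j\le k$, then (\ref{small}) gives
\begin{equation}\label{rhoj}
\rho_j\le Cr^{1/3}e^{2\gamma j}.
\end{equation}
So Proposition \ref{finite} applies on $[j,j+1]$ with the reference point $p_j$ and $d=O(r^{1/4}e^{\gamma j})$. It gives
\[
J(u(j+1))=\big(m_jJ(u(j))+\eps n_j\big)\big(1+O(r^{1/4}e^{\gamma j})\big),
\]
which proves (\ref{ratio}) for $j+1$.

The switchings are finitely many and transversal, so $u(k+1)$ is a continuous function of $\xi\in D_k$. By induction, all the sets $D_k$ are closed.

\emph{Step 4: The position on $D_k$.} We apply Proposition \ref{finite} again, now with the reference point $z=\pi(u(k))$. This gives $u(k+1)=\phi^1z+O(\rho_k)$. Since $z$ and $p_k$ lie on $M$, and $|z-u(k)|=O(\rho_k)$, we have $z-p_k=\xi_k+O(\rho_k+|\zeta_k|^2)$. The map $\phi^1$ is $C^2$, so by (\ref{rhoj})
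\[
\zeta_{k+1}=B_k\xi_k+O(\rho_k+|\zeta_k|^2)=B_k\xi_k+O(r^{1/3}e^{2\gamma k}).
\]
As $B_k\xi_k\in E_{k+1}$, the function $h_k=\xi_{k+1}-B_k\xi_k$ is continuous on $D_k$, takes values in $E_{k+1}$, and satisfies
\begin{equation}\label{hk}
|h_k|+|\zeta_{k+1}-\xi_{k+1}|\le C_3r^{1/3}e^{2\gamma k}.
\end{equation}

\emph{Step 5: The choice of $\xi$.} By Tietze's theorem, followed by a radial retraction, $h_k$ extends to a continuous map $\tilde h_k:D\to E_{k+1}$ with $|\tilde h_k|\le C_3r^{1/3}e^{2\gamma k}$. Lemma \ref{green} then provides continuous maps $\tilde\xi_k:D\to E_k$ such that
\[
\tilde\xi_{k+1}=B_k\tilde\xi_k+\tilde h_k,\qquad |\tilde\xi_k|\le Cr^{1/3}e^{\gamma k}\le\tfrac12r^{1/4}e^{\gamma k},
\]
where the last inequality holds for small $r$. Thus $\tilde\xi_{-N}$ maps $D$ into itself. By Brouwer's theorem it has a fixed point $\xi^*$.

We show by induction that $\xi^*\in D_k$ and $\xi_k=\tilde\xi_k$ at $\xi^*$. This is true for $k=-N$. If it is true for some $k\le-1$, then $h_k=\tilde h_k$ at $\xi^*$, and so $\xi_{k+1}=\tilde\xi_{k+1}$. By (\ref{hk}),
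\[
|\zeta_{k+1}|\le\tfrac12r^{1/4}e^{\gamma(k+1)}+C_3r^{1/3}e^{2\gamma k}\le r^{1/4}e^{\gamma(k+1)} .
\]
Hence $\xi^*\in D_0$. Together with (\ref{ratio}), this gives (\ref{sh}).
\end{proof}

\subsection{The main theorem}\label{s24}
Stability of a set is meant in the sense of Lyapunov.

\begin{theorem}\label{main}
Let (\ref{fil}) be refracting, let $K\subset M$ be a nonempty compact invariant set of the second-order sliding flow $\phi^t$, and let $\sigma=\sigma(K)$ be given by (\ref{sigma}).
\begin{enumerate}
\item[(i)] If $\sigma<0$, then $K$ is asymptotically stable for (\ref{fil}) if and only if it is asymptotically stable for $\phi^t$ on $M$.
\item[(ii)] If $\sigma>0$, then $K$ is unstable for (\ref{fil}). Moreover, there is $r_0>0$ such that, for every small $\eps>0$, some solution of (\ref{sys})--(\ref{rule}) starts on $M$ at distance $o(1)$ from $K$ and has amplitude at least $r_0$ after time $(1+o(1))\,\sigma^{-1}\log(1/\eps)$.
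\item[(iii)] If $K$ is asymptotically stable for $\phi^t$ on $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma<0$;
\item[(b)] there are $C,c>0$ such that $A(u(t))\le Ce^{-ct}A(u(0))$ for all $t\geq0$ and all solutions of (\ref{fil}) that start near $K$;
\item[(c)] there is $C>0$ such that $A(u(t))\le C\eps^{1/3}$ for all $t\ge0$, all small $\eps>0$, and all solutions of (\ref{sys})--(\ref{rule}) that start in $K$.
\end{enumerate}
In this case the supremum of the admissible rates $c$ in (b) is $|\sigma|/3$. Every solution of (\ref{sys})--(\ref{rule}) that starts near $K$ settles to the amplitude $(\eps\varrho)^{1/3}$ in the sense of (\ref{law}), with $\varrho$ given by (\ref{rho}).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Statement (i).} Sufficiency is Proposition \ref{stable} with $\eps=0$. Necessity holds because the trajectories of $\phi^t$ on $M$ are solutions of (\ref{fil}).

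\emph{Step 2: Statement (ii).} By Lemma \ref{avg} there is an ergodic measure $\mu$ with $\int\lambda\,d\mu=\sigma$. Take $p$, $r$ and $S$ from Proposition \ref{shadow} and its proof. For $\eps=0$ we use $\cJ(t)=re^{-S(t)}$. The resulting solutions start at points that tend to $K$ as $N\to\infty$, and they end with $J\ge r/2$. So $K$ is unstable.

For $\eps>0$ we use the solution with $\cJ(-N)=0$, for which
\[
\cJ(0)=\eps F(N),\qquad F(N)=\int_{-N}^0\kappa(p_t)e^{S(t)}\,dt .
\]
The sequence $F$ is increasing, $F(N+1)\le CF(N)$, and $N^{-1}\log F(N)\to\sigma$. Let $N$ be the largest integer with $\eps F(N)\le r$. Then $\cJ(0)\ge r/C$ and $N=(1+o(1))\sigma^{-1}\log(1/\eps)$. The claim follows from (\ref{sh}).

\emph{Step 3: Statement (iii).} Proposition \ref{stable} shows that (a) implies (c), (\ref{law}), and (b) with any $c<|\sigma|/3$.

Assume (b). Fix $T>0$ and $p\in K$, and let $u(0)\to p$ with $u(0)\notin M$. By (\ref{fin}), the ratio $J(u(T))/J(u(0))$ tends to $\exp\int_0^T\lambda(\phi^tp)\,dt$. This limit is therefore at most $C^3e^{-3cT}$. Letting $T\to\infty$ gives $\sigma\le-3c$. This proves (a) and the statement about the rates.

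Finally, assume $\sigma\ge0$ and let $\mu$ be a maximising measure. By Jensen's inequality,
\[
\int_K\int_0^T\exp\Big(\int_s^T\lambda(\phi^tp)\,dt\Big)\,ds\,d\mu(p)\ge\int_0^Te^{\sigma(T-s)}ds\ge T .
\]
So for some $p\in K$, the solution of (\ref{lin}) with $\cJ(0)=0$ has $\cJ(T)\ge\eps T\min_K\kappa$. By (\ref{fin}), a solution of (\ref{sys})--(\ref{rule}) that starts at $p$ satisfies
\[
J(u(T))/\eps\ge T\min_K\kappa-C_T\eps^{1/3}.
\]
Since $T$ is arbitrary, (c) fails.
\end{proof}

\begin{remark}\label{rem}
Under (\ref{law}), the switching period near $q\in K$ is asymptotic to $\beta(q)(\eps\varrho(q))^{1/3}$, by (\ref{tau}). At an equilibrium, $\varrho=-3(a^L+a^R)/\Lambda$, which corresponds to the fixed point of (\ref{cusp}). For a periodic orbit, the sign of $\sigma$ is that of $\oint\Lambda\beta^{-1}dt$. The weight $\beta^{-1}$ accounts for the varying number of turns per unit of time.
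\end{remark}

For a sliding cycle, the limit cycle of \cite{Mak} is replaced by a torus.

\begin{corollary}\label{torus}
Let $f^L,f^R,H$ be $C^\infty$. Let $K\subset M$ be a periodic orbit of $\phi^t$ whose nontrivial Floquet multipliers on $M$ lie inside the unit circle, and let $\oint_K\lambda\,dt<0$. Then, for small $\eps>0$, the Poincar\'e map on $\{H=\eps\}$ has an invariant closed $C^1$ curve. The torus of solutions through this curve attracts all solutions that start in a neighbourhood of $K$ independent of $\eps$.
\end{corollary}

\begin{proof}
\emph{Step 1: Scaling of the cusp.} Put $\eps=\delta^3$. On $\{H=\eps\}$ we use the coordinates $z=\pi(u)$ and $Y=V/\delta$, with $Y$ in a compact subset of $(0,\infty)$. Write the duration of the $R$-leg as $\delta s$. The function $\delta^{-2}\big(H(u(\delta s))+\delta^3\big)$ extends smoothly to $\delta=0$, where it equals $Ys-a^R(z)s^2/2$. Its zero $s=2Y/a^R(z)$ is simple. By the implicit function theorem, the $R$-leg defines a map of $(z,Y)$ that is smooth in $(z,Y,\delta)$ up to $\delta=0$. The same holds for the $L$-leg, and hence for the Poincar\'e map $P_\delta$. From (\ref{tau}), (\ref{cusp}) and (\ref{v}) we read off
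\[
P_\delta=\mathrm{id}+\delta G+O(\delta^2),\qquad
G(z,Y)=\Big(\beta Yf^T,\ \tfrac23\Lambda Y^2+\frac{2(a^L+a^R)}{Y}\Big).
\]
By smoothness, the remainder is $O(\delta^2)$ together with its derivatives.

\emph{Step 2: The invariant curve.} After division by $\beta Y$, the field $G$ becomes $\dot z=f^T(z)$, $\frac{d}{dt}Y^3=\lambda Y^3+\kappa$. So the graph $\Gamma$ of $\varrho^{1/3}$ over $K$ is a hyperbolic attracting cycle of $G$. The convergence of Euler's method, applied to $G$ and its variational equation, shows that $Q_\delta=P_\delta^{\lfloor1/\delta\rfloor}$ tends in $C^1$ near $\Gamma$ to the time-one map of $G$.

We use the persistence theorem of \cite[Theorem 4.1]{HPS}: a normally contracting invariant closed curve of a diffeomorphism has a neighbourhood that, under any $C^1$-close diffeomorphism, is attracted uniformly to a nearby invariant closed $C^1$ curve. Let $\Gamma_\delta$ be this curve for $Q_\delta$. The closed curve $P_\delta(\Gamma_\delta)$ is also invariant under $Q_\delta$ and lies in the same neighbourhood, so it equals $\Gamma_\delta$. (Compare Beyn \cite{Bey} for one-step methods.) By (\ref{law}), every solution that starts near $K$ enters this neighbourhood.
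\end{proof}

\section{Applications}\label{appl}

\subsection{Relay tracking for a linear plant}
Consider the plant and reference generator
\[
\dot x=Fx+gv,\qquad \dot z=h(z),\qquad H=c^\top x-\psi(z),
\]
with $h$ and $\psi$ smooth. The control is $v=1$ for the letter $L$ and $v=-1$ for the letter $R$. We assume that $c^\top g=0$ and $k_1=c^\top Fg>0$, and we put $k_2=c^\top F^2g$. The system is refracting. Second-order sliding is exact tracking of the reference, and it corresponds to the control $v_0=(\ddot\psi-c^\top F^2x)/k_1$, where dots denote derivatives along $h$.

\begin{proposition}
Let $K$ be a compact, invariant, asymptotically stable set of the sliding flow on which $|v_0|<1$. Then $\sigma(K)=k_2/k_1$. If $k_2>0$, then $K$ is unstable. If $k_2<0$, then $K$ is asymptotically stable, and under hysteresis the amplitude and the switching period are asymptotic to
\[
k_1\Big(\frac{3\eps\,(1-v_0^2)}{|k_2|}\Big)^{1/3}\qquad\text{and}\qquad
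4\Big(\frac{3\eps}{|k_2|\,(1-v_0^2)^2}\Big)^{1/3}.
\]
\end{proposition}

\begin{proof}
We have $a^L=k_1(1-v_0)$ and $a^R=k_1(1+v_0)$, so $\beta=4/(k_1(1-v_0^2))$. With dots now denoting derivatives along $f^T$,
\[
b^L=-k_1\dot v_0+\frac{k_2}{k_1}a^L,\qquad b^R=-k_1\dot v_0-\frac{k_2}{k_1}a^R .
\]
Hence $2\Lambda=(k_2/k_1)\beta-\dot\beta$ and $\lambda=k_2/k_1-\frac{d}{dt}\log\beta$. The last term has mean zero for every invariant measure, so $\sigma=k_2/k_1$. Equation (\ref{lin}) becomes
\[
\frac{d}{dt}(\beta\cJ)=\frac{k_2}{k_1}\,\beta\cJ+12k_1\eps .
\]
For $k_2<0$ this gives $\beta\varrho=12k_1^2/|k_2|$. It remains to apply Theorem \ref{main} and Remark \ref{rem}.
\end{proof}

Thus the condition $k_2<0$, familiar from the autonomous case \cite{Ano,JBA}, is the right one for periodic, quasiperiodic and chaotic references alike. If $v_0$ varies quickly, $\Lambda$ takes both signs on $K$, and the pointwise test $\Lambda<0$ gives no information.

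\subsection{An oscillator with chaotic damping}
The next example shows that a typical solution of the ideal relay can be misleading. Consider
\begin{equation}\label{lor}
\begin{aligned}
&\ddot x=(\theta-z_3)\dot x+v,\qquad H=x,\\
&\dot z_1=10(z_2-z_1),\qquad \dot z_2=28z_1-z_2-z_1z_3,\qquad \dot z_3=z_1z_2-\tfrac83z_3,
\end{aligned}
\end{equation}
with $v=\pm1$ as before. Here $M=\{x=\dot x=0\}$, $a^L=a^R=1$, $\lambda=\theta-z_3$ and $\kappa=3$.

By Tucker's theorem \cite{Tuc}, the Lorenz attractor $\mathcal A$, which contains the origin, is the support of an SRB measure $\mu_*$. Let $\mathcal B$ be the set of initial points whose time averages converge to $\mu_*$. It has positive Lebesgue measure. Averaging $\dot z_3$ and $\frac{d}{dt}z_1^2$ shows that $\int z_3\,d\mu=\frac38\int z_1^2\,d\mu$ for every invariant measure $\mu$ on $\mathcal A$. Therefore $\bar z=\int z_3\,d\mu_*$ is positive, and $K=\{0\}\times\{0\}\times\mathcal A$ has $\sigma(K)=\theta$, attained at the origin. For $\theta>0$, Theorem \ref{main} says that $K$ is unstable.

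\begin{proposition}
Let $0<\theta<\bar z$. There is $r>0$ such that the following holds whenever $z(0)\in\mathcal B$.
\begin{enumerate}
\item[(a)] For $\eps=0$, every solution of (\ref{lor}) with $(x(0),\dot x(0))$ small enough, depending on $z(0)$, has $(x,\dot x)\to0$ exponentially.
\item[(b)] For $0<\eps\le r$, every solution of (\ref{lor}) has $\limsup_{t\to\infty}J\ge r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $J_k=J(u(k))$. We apply Proposition \ref{finite} on $[k,k+1]$ with $p=(0,0,z(k))$. While $J_k+\eps$ is small, it gives
\[
J_{k+1}=(m_kJ_k+\eps n_k)\big(1+O((J_k+\eps)^{1/3})\big),\qquad \log m_k=\int_k^{k+1}(\theta-z_3)\,dt,\qquad n_k\asymp1 .
\]

For (a), put $\gamma=(\bar z-\theta)/2$. Then $\sum_{j<k}\log m_j\le C-\gamma k$, with $C$ depending on $z(0)$. By induction, $J_k\le J_0e^{C-\gamma k/2}$ if $J_0$ is small enough.

For (b), note that $z(t)$ enters a fixed ball and stays there, so for large $k$ the constants do not depend on $z(0)$. Choose $r$ so that the last factor in the recursion is at least $e^{-\theta/4}$ when $J_k\le r$ and $\eps\le r$. Suppose that $J_k\le r$ for all large $k$. Then also $J_k\ge c\eps$ for all large $k$. The origin lies in the support of $\mu_*$, so there are arbitrarily late and arbitrarily long time intervals on which $z_3<\theta/2$. On these intervals $J_{k+1}\ge e^{\theta/4}J_k$, which is a contradiction.
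\end{proof}

Arbitrarily small hysteresis thus produces recurrent excursions whose size does not depend on $\eps$. This is the counterpart, for relays, of the bubbling that noise causes near invariant manifolds of smooth systems \cite{ABS}.

\section{Conclusions}
Theorem \ref{main} is a principle of linearised stability for arbitrary compact second-order sliding sets in the invisible fold-fold region. Like the classical principle, it leaves critical cases undecided. These are $\sigma(K)=0$, and $\sigma(K)<0$ with $K$ stable but not asymptotically stable on $M$. For sliding attractors, the characterisations of exponential transverse attraction and of the $\eps^{1/3}$ law have no exceptional case. We have not treated sets that reach the boundary of $M$, where a fold becomes degenerate. It would also be of interest to describe Lebesgue-typical solutions when $\lambda$ has means of both signs. We did so only for (\ref{lor}), where the relay does not act back on the chaotic motion.

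\appendix
\section{Two facts from ergodic theory}
The first fact is standard in ergodic optimisation, see \cite{Jen}.

\begin{lemma}\label{avg}
Let $Q\subset M$ be nonempty, compact and positively invariant. The maximum $\sigma(Q)$ in (\ref{sigma}) is attained at an ergodic measure, and
\[
\lim_{T\to\infty}\frac1T\max_{p\in Q}\int_0^T\lambda(\phi^tp)\,dt=\sigma(Q).
\]
\end{lemma}

\begin{proof}
The invariant probability measures form a weak$^*$ compact set, so the maximum exists. Almost every ergodic component of a maximiser is a maximiser. Integration against a maximiser shows that the expression under the limit is at least $\sigma(Q)$. Conversely, as $T\to\infty$, every weak$^*$ limit of the empirical measures of the extremal orbit segments is invariant. So the upper limit is at most $\sigma(Q)$.
\end{proof}

The second fact uses the notation $E_k$, $B_k$ from the proof of Proposition \ref{shadow}.

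\begin{lemma}\label{green}
Let $\mu$ be an invariant probability measure on $K$ and let $\gamma>0$. For $\mu$-almost every $p$ there is $C$ with the following property. For each $N\geq1$ there is a linear map that assigns to $(h_k)_{k=-N}^{-1}$, $h_k\in E_{k+1}$, a solution $(\xi_k)_{k=-N}^0$ of $\xi_{k+1}=B_k\xi_k+h_k$ with
\[
\max_k e^{-\gamma k}|\xi_k|\le C\max_ke^{-2\gamma k}|h_k| .
\]
\end{lemma}

\begin{proof}
Let $B(k,j):E_j\to E_k$ be the derivative of $\phi^{k-j}$. We use Oseledets' theorem in the following form, see \cite{BP}. For almost every $p$ there are real numbers $\chi_i$ and an invariant splitting $E_k=\bigoplus_iE_k^i$, with projections $P_k^i$, such that as $k\to\pm\infty$
\[
\|P_k^i\|=e^{o(|k|)},\qquad |B(k,0)v|=e^{\chi_ik+o(|k|)}\quad\text{uniformly for unit }v\in E_0^i .
\]
Since $B(k,j)=B(k,0)B(j,0)^{-1}$, it follows that
\[
\|B(k,j)P_j^i\|\le Ce^{\chi_i(k-j)+\gamma(|k|+|j|)/8}.
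\]
Let $P_j^-$ be the sum of the $P_j^i$ with $\chi_i\le3\gamma/2$, and let $P_j^+=I-P_j^-$. Then
\[
\xi_k=\sum_{j=-N}^{k-1}B(k,j+1)P^-_{j+1}h_j-\sum_{j=k}^{-1}B(k,j+1)P^+_{j+1}h_j
\]
solves the recursion. If $|h_j|\le e^{2\gamma j}$ for all $j$, every term in either sum is at most
\[
Ce^{3\gamma(k-j)/2-\gamma(k+j)/8+2\gamma j}=Ce^{11\gamma k/8}\,e^{3\gamma j/8}.
\]
Summation over $j\le-1$ gives $|\xi_k|\le Ce^{11\gamma k/8}\le Ce^{\gamma k}$.
\end{proof}

\end{document}
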